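\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{c}}

\title{A short proof that the complex field can be lattice-ordered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birkhoff and Pierce asked in 1956 whether $\C$ can be made a lattice-ordered field. The question was recently answered affirmatively by He, using an ultrapower, and independently by Bao and Zhang, using a transfinite recursion. We give a two-page proof of the full theorem of Bao and Zhang. The order is defined by one rule and ordinary induction. Its compatibility with multiplication comes down to the inequality $m(n-1)\le mn-2$ for $m\ge2$.
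\end{abstract}

\section{Introduction}

A \emph{lattice positive cone} on a ring is a subset $P$ with $P+P\subseteq P$, $PP\subseteq P$ and $P\cap(-P)=\{0\}$, such that the partial order defined by $x\le y\iff y-x\in P$ is a lattice order. Write $\cc=|\C|$. We give a new proof of the following result.

\begin{theorem}[Bao and Zhang \cite{BZ}]
Let $t\in\C$ be transcendental, and put $p=\frac12(t+i)$ and $q=\frac12(t-i)$. There are exactly $2^{\cc}$ lattice positive cones $P$ on $\C$ such that
\begin{itemize}
\item[\textup{(a)}] $P\cap\Q=\Q_{\ge0}$, so that in particular $1\in P$ and $\Q_{>0}\subseteq P$;
\item[\textup{(b)}] the elements of $P$ that have an inverse in $P$ are exactly the positive rationals;
\item[\textup{(c)}] $0\vee i=p$, $\ 0\vee(-i)=q$ and $p\wedge q=0$.
\end{itemize}
For each such cone, $\Q$ is the only subfield of $\C$ on which the order is total.
\end{theorem}

\paragraph{Previous work.}
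Birkhoff and Pierce \cite{BP} asked whether $\C$ has any lattice positive cone. Wilson \cite{W} found $2^{\cc}$ such cones on $\R$, and Schwartz and Yang \cite{SY} found directed ring orders on $\C$. We know of two solutions of the problem, both from 2026.

He \cite{He} constructs a $\Q$-basis of the countable field $\overline{\Q(t)}$ with nonnegative structure constants. He uses a valuation and a finite-dimensional basis-extension lemma, which at each stage forces the products of earlier basis vectors into the cone. He then takes an ultrapower and identifies it with $\C$. This gives at least $\cc$ lattice orders, but they do not satisfy (b); see \cite[\S6.3]{BZ}.

Bao and Zhang \cite{BZ} prove the theorem above by a transfinite recursion along a $\Q$-valued valuation. Each stage carries a well-ordered monoid of heights, a lattice-ordered subspace and a cone on the whole field. There are separate successor and limit steps, preservation theorems linking the stages, and a termination argument.

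\paragraph{What is new.}
The new ingredient is a filtration of $\C$, indexed by the natural numbers, in which \emph{the error term of a product lies two steps below its leading term}. This is condition \eqref{gap} below. It lets us define the order on the vector space $\C$ by ordinary induction, with arbitrary bases and without looking at products. Closure under multiplication is then automatic. No well-ordered monoids, limit stages, auxiliary cones, adjustment of bases to products, or ultrapowers are needed.

Both \cite{He} and \cite{BZ} use leading terms with respect to a valuation, as we do. From \cite{BZ} we also take the basis vectors of the form $e$ and $e+x$, the use of the classical lexicographic and componentwise orders, and the idea of counting cones by changing signs.

Apart from the existence of vector-space bases and transcendence bases, we use one textbook fact: \emph{a non-Archimedean absolute value on a field extends to a non-Archimedean absolute value on any algebraic extension} \cite[Chapter~II, \S8]{N}.

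Sections~\ref{s:ladder}--\ref{s:proof} contain the whole proof. Section~\ref{s:other} records two by-products.

\section{The filtration}\label{s:ladder}

\begin{definition}
Let $R$ be a $\Q$-algebra with identity. A \emph{ladder} in $R$ is a chain of $\Q$-subspaces $0=D_0\subset D_1\subset D_2\subset\cdots$ with union $R$, together with elements $e_n\in D_n\setminus D_{n-1}$ for $n\ge1$, such that $e_1=1$ and for all $m,n\ge2$ there is $k\ge2$ with
\begin{equation}\label{gap}
(e_m+D_{m-1})(e_n+D_{n-1})\subseteq e_k+D_{k-2}.
\end{equation}
\end{definition}

\begin{lemma}\label{l:ladder}
The field $\C$ has a ladder with $e_2=p$, $\ i\in D_1$ and $\dim_\Q D_1=\cc$.
\end{lemma}

\begin{proof}
Take a transcendence basis $T$ of $\C$ over $\Q$ containing $t$; it has cardinality $\cc$. Choose distinct elements $t_\ell\in T$, one for each prime $\ell$, with $t_2=t$. Give $t_\ell$ the weight $\ell$, give the other elements of $T$ the weight $1$, and extend the weights multiplicatively to monomials.

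For $0\ne f\in\Q[T]$ let $\|f\|$ be the largest weight of a monomial of $f$, and put $\|0\|=0$. Then
\[
\|f+g\|\le\max(\|f\|,\|g\|),\qquad \|fg\|=\|f\|\,\|g\|,
\]
the latter because the top-weight parts of nonzero polynomials have nonzero product. So $\|\cdot\|$ extends to a non-Archimedean absolute value on $\Q(T)$, and from there to the algebraic extension $\C$. It equals $1$ on $\Q^\times$. Since $\|i\|=1<2=\|t\|$, we have $\|p\|=2$.

Put $e_2=p$ and $e_\ell=t_\ell$ for odd primes $\ell$. Define $e_n$ for all $n\ge1$ by prime factorisation, so that
\[
e_1=1,\qquad e_me_n=e_{mn},\qquad \|e_n\|=n.
\]
The sets $D_n=\{z\in\C:\|z\|\le n\}$, $n\ge0$, are $\Q$-subspaces with union $\C$. Clearly $D_0=0$ and $e_n\in D_n\setminus D_{n-1}$. If $m,n\ge2$, $x\in D_{m-1}$ and $y\in D_{n-1}$, then
\begin{equation}\label{est}
\begin{aligned}
\|(e_m+x)(e_n+y)-e_{mn}\|&=\|e_my+x(e_n+y)\|\\
&\le\max\bigl(m(n-1),\,(m-1)n\bigr)\le mn-2.
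\end{aligned}
\end{equation}
This is \eqref{gap} with $k=mn$. Finally, $D_1$ contains $i$, and it contains the $\cc$ linearly independent elements of $T$ of weight $1$.
\end{proof}

\section{The order}\label{s:order}

\begin{lemma}\label{l:order}
Let $R$ have a ladder, and let $X$ be a basis of a complement of $\Q$ in $D_1$. Then $R$ has a lattice positive cone $P$ satisfying \textup{(a)} and \textup{(b)}, for which $0\vee x=e_2+x$ for all $x\in X$.
\end{lemma}

\begin{proof}
\emph{Definition of the order.}
Put $U_n=\Q e_n\oplus D_{n-1}$ for $n\ge1$. Then $U_1=\Q$, and $U_{n-1}\subseteq D_{n-1}\subseteq U_n$ for $n\ge2$, so the $U_n$ increase to $R$. For $n\ge2$ choose any basis $X_n$ of a complement of $U_{n-1}$ in $D_{n-1}$, taking $X_2=X$. The set $\{e_n\}\cup X_n$ is a basis of $U_n$ modulo $U_{n-1}$, hence so is $\{e_n\}\cup(e_n+X_n)$. Thus each $z\in U_n$ is uniquely a finite sum
\begin{equation}\label{coords}
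z=(ae_n+u)+\sum_{x\in X_n}c_x(e_n+x),\qquad a,c_x\in\Q,\quad u\in U_{n-1}.
\end{equation}
Order $U_1=\Q$ as usual. Having ordered $U_{n-1}$, declare
\begin{equation}\label{rule}
z\ge0\iff \text{all }c_x\ge0,\ \text{ and }\ \bigl[\,a>0,\ \text{ or }\ a=0\text{ and }u\ge0\,\bigr].
\end{equation}
In words, $\Q e_n\oplus U_{n-1}$ is ordered lexicographically, and $U_n$ is the direct sum of this space and copies of $\Q$, ordered componentwise. So $U_n$ is a partially ordered $\Q$-vector space, and its order restricts to the given order on $U_{n-1}$. Hence the union $R$ is a partially ordered $\Q$-vector space. Its cone $P=\{z:z\ge0\}$ satisfies (a).

\medskip\noindent
\emph{It is a lattice order.}
By induction on $n$, the supremum $z^+=0\vee z$ exists in $U_n$. This is clear for $n=1$, and for $z$ as in \eqref{coords} we have
\begin{equation}\label{plus}
z^+=w+\sum_{x\in X_n}\max(c_x,0)\,(e_n+x),\qquad
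w=\begin{cases}ae_n+u&\text{if }a>0,\\ u^+&\text{if }a=0,\\ 0&\text{if }a<0.\end{cases}
\end{equation}
Indeed, suprema in a direct sum are taken componentwise, so only the lexicographic component needs checking. If $a\ne0$, then $ae_n+u$ is comparable with $0$. If $a=0$, an upper bound of $0$ and $u$ in that component either lies in $U_{n-1}$ or has positive $e_n$-coefficient, and in both cases it is $\ge u^+$.

By \eqref{plus}, the value of $z^+$ for $z\in U_{n-1}$ does not change on passing to $U_n$. Any upper bound of $0$ and $z$ in $R$ lies in some $U_N$, so $z^+$ is also their supremum in $R$. By translation and negation, $R$ is a lattice, with
\[
y\vee z=y+(z-y)^+,\qquad y\wedge z=y-(y-z)^+.
\]
For $x\in X$, formula \eqref{plus} applied to $x=-e_2+(e_2+x)$ gives $x^+=e_2+x$.

\medskip\noindent
\emph{Products.}
The rule \eqref{rule} has two consequences.
\begin{itemize}
\item[(i)] Every $z\in P\setminus\Q$ is a positive rational multiple of an element of $e_n+D_{n-1}$, for some $n\ge2$.
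\item[(ii)] $e_k+D_{k-2}\subseteq P\setminus\Q$ for every $k\ge2$.
\end{itemize}
For (i), take $n\ge2$ with $z\in U_n\setminus U_{n-1}$. In \eqref{coords} the numbers $a$ and $c_x$ are nonnegative and not all zero. So their sum $c$ is positive, and $z\in c(e_n+D_{n-1})$. For (ii), note that $D_{k-2}\subseteq U_{k-1}$. The coset $e_k+U_{k-1}$ lies in $P$ by \eqref{rule}, and it is disjoint from $U_{k-1}\supseteq\Q$.

Now let $y,z\in P$. If one of them is rational, then $yz\in P$, because $\Q_{\ge0}P\subseteq P$. If neither is rational, then (i), \eqref{gap} and (ii) give $yz\in P\setminus\Q$. Hence $PP\subseteq P$. Moreover, $yz=1$ forces one of $y,z$, and therefore both, to be rational. Together with (a), this proves (b).
\end{proof}

\section{Proof of the theorem}\label{s:proof}

\emph{Existence.}
Take the ladder of Lemma~\ref{l:ladder}. Choose a basis $X$ of a complement of $\Q$ in $D_1$ with $-i\in X$; then $|X|=\cc$. Lemma~\ref{l:order} gives a lattice positive cone with (a), (b) and $0\vee(-i)=p-i=q$. Adding $i$ gives $0\vee i=p$, and then $p\wedge q=p-(p-q)^+=p-i^+=0$. So (c) holds.

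\medskip\noindent
\emph{The number of cones.}
For a subset $Y\subseteq X\setminus\{-i\}$, repeat this construction with each $x\in Y$ replaced by $-x$ in the basis. The resulting cone satisfies (a)--(c), and in its order
\[
0\vee x=p+x\quad(x\in X\setminus Y),\qquad
0\vee x=x+\bigl(0\vee(-x)\bigr)=p\quad(x\in Y).
\]
So the cone determines $Y$, and we obtain $2^{\cc}$ distinct cones. There cannot be more, since $\C$ has only $2^{\cc}$ subsets.

\medskip\noindent
\emph{Totally ordered subfields.}
Let $P$ be any lattice positive cone with (a) and (b). By (a), the order on $\Q$ is total. Suppose that the order is total on a subfield $E$, and let $0<x\in E$. If $x^{-1}<0$, then $-1=x(-x^{-1})\in P$, contrary to (a). So $x^{-1}\in P$, and $x\in\Q$ by (b). Hence $E=\Q$. \qed

\section{Two by-products}\label{s:other}

Bao and Zhang also prove an existence theorem for valued fields with compatible rational powers \cite[Theorem~5.4]{BZ}. Such a field may have transcendence degree one, so the ladder of Lemma~\ref{l:ladder} need not be available. A different ladder recovers that theorem too.

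\begin{corollary}[Bao and Zhang]
Let $L$ be a field of characteristic $0$ with a valuation $v\colon L^\times\to\Q$ that is trivial on $\Q^\times$. Suppose there is a homomorphism $r\mapsto t^r$ from $(\Q,+)$ to $L^\times$ with $v(t^r)=-r$, and write $t=t^1$. Then $L$ has a lattice positive cone satisfying \textup{(a)} and \textup{(b)}, and also \textup{(c)} if $L$ contains a square root $i$ of $-1$.
\end{corollary}

\begin{proof}
Let $s_1<s_2<\cdots$ enumerate the set
\[
S=\{0\}\cup\bigcup_{j\ge0}\bigl((j,j+1]\cap2^{-j}\Z\bigr)
=\{0,\ 1,\ \tfrac32,\ 2,\ \tfrac94,\ \tfrac52,\ \tfrac{11}4,\ 3,\ \dots\}.
\]
Put $D_0=0$, and for $n\ge1$ put $e_n=t^{s_n}$ and $D_n=\{z:-v(z)\le s_n\}$, where $v(0)=\infty$.

To check \eqref{gap}, let $2\le m\le n$, with $s_n\in(j,j+1]$, and put $\delta=2^{-j}$. Both $s_m-s_{m-1}$ and $s_n-s_{n-1}$ are at least $\delta$. The sum $s=s_m+s_n$ is a multiple of $\delta$ greater than $j+1$. Since $S$ contains all multiples of $\delta/2$ that are at least $j+1$, it contains $s-\delta$, $s-\delta/2$ and $s$. Thus $s=s_k$ with $k\ge3$ and $s-\delta\le s_{k-2}$. Now $e_me_n=e_k$, and for $x\in D_{m-1}$ and $y\in D_{n-1}$ we have
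\[
-v\bigl(e_my+x(e_n+y)\bigr)\le s-\delta\le s_{k-2}.
\]
This proves \eqref{gap}, so Lemma~\ref{l:order} applies.

If $i\in L$, then $v(i)=0$ and $i\in D_1$. Replace $e_2=t$ by $t+i$. This does not affect \eqref{gap}, because $e_2+D_1$ is unchanged and $k\ge3$. Taking $-2i\in X$ gives $0\vee(-2i)=t-i$. Hence $0\vee(-i)=q$, and (c) follows as in Section~\ref{s:proof}.
\end{proof}

Lemma~\ref{l:ladder} extracts no roots, and Lemma~\ref{l:order} does not use commutativity. This gives the following, which we have not found in the literature.

\begin{corollary}
Every field of infinite transcendence degree over $\Q$ has a lattice positive cone satisfying \textup{(a)} and \textup{(b)}. So does the ring $\mathbb H$ of real quaternions.
\end{corollary}

\begin{proof}
For such a field, the construction in Lemma~\ref{l:ladder}, with $e_\ell=t_\ell$ for every prime $\ell$, gives a ladder. For $\mathbb H$, carry out this construction in $\R$, and let $\|z\|$ be the maximum of $\|\cdot\|$ over the four real coordinates of $z\in\mathbb H$. This norm is ultrametric and satisfies $\|yz\|\le\|y\|\,\|z\|$, which is all that \eqref{est} needs. So the balls $\{z\in\mathbb H:\|z\|\le n\}$ and the real elements $e_n$ form a ladder in $\mathbb H$. In both cases, apply Lemma~\ref{l:order}.
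\end{proof}

\end{document}
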